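\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{setup}{Setup}

\newcommand{\T}{\mathcal T}
\newcommand{\Tc}{\mathcal T^{c}}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathbf D}
\newcommand{\Dqc}{\mathbf D_{\mathrm{qc}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\GZg}{GZg}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
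\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{Purity at the stalks of a tensor triangulated category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare categorical and geometric (stalkwise) purity in an arbitrary rigidly-compactly generated tensor triangulated category. We show that the geometric part of the Ziegler spectrum is always closed, and that it is the whole spectrum exactly when the endomorphism ring of the unit has partitions of unity. G\'omez, Medina-B\'arcenas, Stevenson, Villarreal and Zald\'ivar asked whether the two spectra always agree on the members of some open cover. We show that they do not, for instance for rational $G$-spectra, where $G$ is any compact Lie group of positive dimension. We also determine when the smashing ideals induce a topology on the geometric spectrum.
\end{abstract}

\maketitle

A triangle in a compactly generated triangulated category is pure if every compact object turns it into a short exact sequence. This notion, developed by Krause \cite{K1,K2}, brings pure-injective objects, definable subcategories and the Ziegler spectrum $\Zg(\T)$ into the study of smashing localizations. When $\T$ has a suitable tensor product, it also has a stalk at each point of its Balmer spectrum, and one may ask only for purity in every stalk. The resulting \emph{geometric purity} was introduced by G\'omez, Medina-B\'arcenas, Stevenson, Villarreal and Zald\'ivar \cite{GMSVZ}. Its indecomposable pure-injectives form a subset $\GZg(\T)$ of $\Zg(\T)$.

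For quasicoherent sheaves on a quasicompact quasiseparated scheme, Prest and Sl\'avik proved that the corresponding subset is closed, by covering the scheme with affine opens, on which the two purities agree \cite[Theorem 4.8]{PS}. In \cite{GMSVZ}, the set $\GZg(\T)$ is shown to be closed provided that a cover of this kind exists, which includes the case of derived categories of such schemes. The general case is left open there, together with the following question \cite[Question 1.5]{GMSVZ}:
\begin{quote}
Can the Balmer spectrum always be covered by quasicompact open sets $U$ for which $\GZg(\T(U))=\Zg(\T(U))$?
\end{quote}

We settle both problems. The set $\GZg(\T)$ is closed for every $\T$ (Theorem \ref{closed}), but the answer to the question is negative. To see this we give a criterion for the equality $\GZg(\T)=\Zg(\T)$ in terms of the endomorphisms of the unit (Theorem \ref{criterion}). We apply it to the affine plane with its closed points removed in Section \ref{section-plane}, and to rational equivariant spectra in Section \ref{section-equivariant}.

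Geometric purity was introduced in the hope that the smashing ideals would induce a topology on $\GZg(\T)$. On the whole of $\Zg(\T)$, where this was proposed by Wagstaffe \cite{W}, they need not, as Balchin and Stevenson observed \cite[Appendix A]{BS}. Such a topology would make the frame of smashing ideals spatial, so the recent non-spatial example of Barthel and Heard \cite{BH} shows that it cannot always exist. In Section \ref{section-smashing} we find exactly when it does. For a noetherian scheme this is in dimension at most one, so it fails already for the affine plane, where the frame is spatial.

\begin{setup}
Throughout, $\T$ is a non-zero rigidly-compactly generated tensor triangulated category with unit $\one$, and $\Tc$ is its subcategory of compact objects. We write $S=\Spc(\Tc)$ for the Balmer spectrum \cite{B1}. For $c\in\Tc$, the complement of $\supp(c)$ is $U(c)=\{P\in S: c\in P\}$.
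\end{setup}

The space $S$ is quasicompact, and the sets $U(c)$ are its quasicompact open subsets. By rigidity, $U(c_1),\dots,U(c_n)$ cover $S$ if and only if $c_1\otimes\dots\otimes c_n=0$.

\begin{defn}
Let $V\subseteq S$ be an intersection of quasicompact open sets. We denote by $\T(V)$ the quotient of $\T$ by the localizing subcategory generated by the compact objects supported outside $V$. We identify it with the full subcategory of local objects of $\T$, and write $X\to X_V=\one_V\otimes X$ for the localization map. If $V$ is the set of generalizations of a prime $P$, then the compact objects being killed are those of $P$. In this case we write $\T_P$ and $X_P$, and call these the \emph{stalks} at $P$.
\end{defn}

\begin{remark}\label{localization-facts}
The category $\T(V)$ is again rigidly-compactly generated. Its compact objects are the direct summands of the $x_V$ with $x\in\Tc$, its Balmer spectrum is $V$, and its stalks are the $\T_P$ with $P\in V$. If $x$ is compact, then a map $x\to X$ becomes zero in $\T(V)$ if and only if it factors through a compact object supported outside $V$. For these facts see \cite[\S2]{N1}, \cite[\S3]{B1} and \cite[\S4]{BF}.
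\end{remark}

\begin{defn}
A map $g\colon X\to Y$ is a \emph{c-pure monomorphism} (``c'' for categorical) if $\Hom(x,g)$ is injective for all $x\in\Tc$. It is a \emph{g-pure monomorphism} if $g_P$ is a c-pure monomorphism in $\T_P$ for all $P\in S$. An object is \emph{c-pure-injective} (\emph{g-pure-injective}) if every c-pure (g-pure) monomorphism out of it splits. The sets of isomorphism classes of indecomposable such objects are $\Zg(\T)$ and $\GZg(\T)$, respectively.
\end{defn}

\begin{defn}
A subcategory of $\T$ is \emph{definable} if it has the form
\[ \{X\in\T : \Hom(\nu,X)=0 \text{ for all } \nu\in\mathcal N\} \]
for a set $\mathcal N$ of maps in $\Tc$. (Completing each $\nu$ to a triangle shows that this agrees with the definition by vanishing of coherent functors.) The closed subsets of $\Zg(\T)$ are its intersections with definable subcategories.
\end{defn}

\begin{remark}\label{purity-facts}
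We use three standard facts about c-purity; see \cite{K1,K2} and \cite[\S17.3]{P} for the first two and \cite[\S2]{BKS} for the third.
\begin{enumerate}
\item The points of $\Zg(\T)$ have local endomorphism rings.
\item The objects of a definable subcategory $\mathcal D$ are exactly those admitting a c-pure monomorphism into a product of points of $\mathcal D\cap\Zg(\T)$.
\item Tensoring with any object preserves c-pure monomorphisms.
\end{enumerate}
By Remark \ref{localization-facts} and adjunction, a map in $\T(V)$ is a c-pure monomorphism there if and only if it is one in $\T$. Together with (3), this shows that c-pure monomorphisms are g-pure. Hence g-pure-injective objects are c-pure-injective, as noted in \cite{GMSVZ}.
\end{remark}

\section{Geometric purity in \texorpdfstring{$\T$}{T}}

The difference between the two purities turns out to be recorded by an ideal of maps between compact objects. We begin by identifying this ideal.

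\begin{defn}
A map $u$ in $\T$ is \emph{locally zero} if $u_P=0$ for all $P\in S$. An object $X$ is \emph{separated} if every locally zero map from a compact object to $X$ is zero. We denote by $\G$ the full subcategory of separated objects.
\end{defn}

Note that every object of a stalk $\T_P$ is separated, since a map into it is determined by its stalk at $P$.

\begin{lemma}\label{locally-zero}
Let $u\colon x\to X$ be a map with $x$ compact. The following are equivalent:
\begin{enumerate}
\item $u$ is locally zero.
\item There are $c_1,\dots,c_n\in\Tc$ with $c_1\otimes\dots\otimes c_n=0$ such that $u$ factors through each $c_i$.
\item $u$ factors through a locally zero map $\nu\colon x\to y$ with $y$ compact.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) $\Rightarrow$ (2): By Remark \ref{localization-facts}, for each prime $P$ the map $u$ factors through some $c\in P$. The corresponding open sets $U(c)$ cover $S$, so finitely many of them do.

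(2) $\Rightarrow$ (3): Complete the first map of each factorization to a triangle
\[ x_i\xrightarrow{s_i}x\to c_i\to\Sigma x_i, \]
and then form a triangle
\[ \bigoplus_{1\le i\le n}x_i\xrightarrow{(s_i)}x\xrightarrow{\nu}y\to\bigoplus_{1\le i\le n}\Sigma x_i \]
in $\Tc$. Since $us_i=0$ for all $i$, the map $u$ factors through $\nu$. Any prime $P$ contains some $c_i$. Then $(s_i)_P$ is invertible, and $\nu s_i=0$ gives $\nu_P=0$.

(3) $\Rightarrow$ (1) is clear.
\end{proof}

The next proposition has a counterpart for quasicoherent sheaves in \cite[Propositions 4.11 and 4.14]{PS}. The stalkwise splitting in the last step of the proof is the one used for sheaves in \cite[\S2]{PS}.

\begin{prop}\label{separated}
The following are equivalent for $X\in\T$:
\begin{enumerate}
\item $X$ is separated.
\item $\Hom(\nu,X)=0$ for every locally zero map $\nu$ in $\Tc$.
\item For every cover of $S$ by quasicompact open sets $U_1,\dots,U_n$, the map $X\to\bigoplus_i X_{U_i}$ is a c-pure monomorphism.
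\item The map $X\to\prod_{P\in S}X_P$ is a c-pure monomorphism.
\item Every g-pure monomorphism out of $X$ is c-pure.
\end{enumerate}
\end{prop}
\begin{proof}
(1) $\Leftrightarrow$ (2) follows from Lemma \ref{locally-zero}(3), and (1) $\Leftrightarrow$ (4) restates the definition.

(1) $\Leftrightarrow$ (3): For $x$ compact, the kernel of $\Hom(x,X)\to\bigoplus_i\Hom(x,X_{U_i})$ consists of locally zero maps. By Lemma \ref{locally-zero}(2), each locally zero map $x\to X$ lies in this kernel for a suitable cover $U_i=U(c_i)$.

(1) $\Rightarrow$ (5): Let $g\colon X\to Y$ be a g-pure monomorphism, and let $u\colon x\to X$ satisfy $gu=0$, with $x$ compact. For each $P$, the object $x_P$ is compact in $\T_P$ and $g_Pu_P=0$, so $u_P=0$. Thus $u$ is locally zero, and hence zero.

(5) $\Rightarrow$ (4): Following the map in (4) by the projection onto $X_P$ gives the localization map, whose stalk at $P$ is invertible. So the map in (4) is a split monomorphism in every stalk, and in particular g-pure.
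\end{proof}

\begin{thm}\label{closed}
The subcategory $\G$ is definable and closed under tensoring with arbitrary objects. An object of $\T$ is g-pure-injective if and only if it is c-pure-injective and lies in $\G$. In particular, $\GZg(\T)=\G\cap\Zg(\T)$ is a closed subset of $\Zg(\T)$.
\end{thm}
\begin{proof}
Definability is Proposition \ref{separated}(2). Condition (3) of that proposition is preserved by tensoring, by Remark \ref{purity-facts}(3) and because $(X\otimes Y)_U=X_U\otimes Y$.

A g-pure-injective object is c-pure-injective, and it satisfies condition (5) because split monomorphisms are c-pure. Conversely, if $N$ is c-pure-injective and separated, then every g-pure monomorphism out of $N$ is c-pure, and therefore splits.
\end{proof}

\section{Relation between the two purities}

Let $R=\End(\one)$. This is a commutative ring, it acts on all Hom groups by $a\cdot u=a\otimes u$, and composition is $R$-bilinear. We say that $a\in R$ \emph{kills} an object $c$ if $a\cdot\id_c=0$. If $a$ kills $\cone(b)$ for some $b\in R$, then $a\in bR$, since the composite of $a$ with $\one\to\cone(b)$ vanishes.

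\begin{thm}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item $\GZg(\T)=\Zg(\T)$.
\item Every g-pure monomorphism is c-pure.
\item The unit $\one$ is separated.
\item Whenever $c_1,\dots,c_n\in\Tc$ satisfy $c_1\otimes\dots\otimes c_n=0$, there are $a_1,\dots,a_n\in R$ such that $a_1+\dots+a_n=1$ and $a_i$ kills $c_i$ for each $i$.
\item For each maximal ideal $\m$ of $R$, the subcategory
\[ P_\m=\{c\in\Tc: \text{some } a\in R\setminus\m \text{ kills } c\} \]
is a prime of $\Tc$.
\end{enumerate}
\end{thm}
\begin{proof}
Each of the first three conditions says that $\G=\T$. For (1) this follows from Theorem \ref{closed} and Remark \ref{purity-facts}(2), for (2) from Proposition \ref{separated}(5), and for (3) from the closure of $\G$ under tensoring.

Suppose that $\G=\T$, and let $c_1\otimes\dots\otimes c_n=0$. Complete the coevaluation maps to triangles
\[ w_i\xrightarrow{\xi_i}\one\to c_i^\vee\otimes c_i\to\Sigma w_i. \]
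Coevaluation becomes a split monomorphism after tensoring with $c_i$, so $\xi_i\otimes c_i=0$. Now form a triangle
\[ \bigoplus_i w_i\xrightarrow{(\xi_i)}\one\xrightarrow{\nu}y\to\bigoplus_i\Sigma w_i. \]
In each stalk some $\xi_i$ is invertible, so $\nu$ is locally zero. As $y$ is separated, $\nu=0$. Hence there are maps $t_i\colon\one\to w_i$ with $\sum_i\xi_it_i=1$, and $a_i=\xi_it_i$ kills $c_i$. This proves (4).

Conversely, assume (4), and let $u\colon x\to X$ be locally zero with $x$ compact. Choose $c_i$ as in Lemma \ref{locally-zero}(2) and $a_i$ as in (4). Since $u$ factors through $c_i$, we have $a_i\cdot u=0$. Summing over $i$ gives $u=0$, so $\G=\T$.

(4) $\Rightarrow$ (5): If $a$ and $b$ kill two terms of a triangle, then $ab$ kills the third. It follows that $P_\m$ is a thick tensor ideal, and it does not contain $\one$. Suppose that $a\notin\m$ kills $c\otimes d$. Choose $b\in R$ such that $m=1-ab$ lies in $\m$. Then $m$ acts as the identity on $c\otimes d$, so $c\otimes d\otimes\cone(m)=0$. Write $1=a_1+a_2+a_3$, where the summands kill $c$, $d$ and $\cone(m)$ respectively. As $a_3\in mR\subseteq\m$, one of $a_1,a_2$ lies outside $\m$. Thus $c$ or $d$ lies in $P_\m$.

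(5) $\Rightarrow$ (4): Let $I_i\subseteq R$ be the ideal of elements killing $c_i$. Each $P_\m$ contains some $c_i$, so $I_1+\dots+I_n$ is contained in no maximal ideal.
\end{proof}

Recall Balmer's comparison map $\rho\colon S\to\Spec R$ from \cite[\S5]{B2}. It reverses inclusions and is given by
\[ \rho(P)=\{a\in R:\cone(a)\notin P\}=\{a\in R: a_P\text{ is not invertible}\}. \]
It provides an obstruction which is easy to check.

\begin{cor}\label{closed-points}
If $\GZg(\T)=\Zg(\T)$, then $\rho(P)+\rho(Q)=R$ for any two distinct closed points $P,Q\in S$. In particular, $\rho(P)\ne\rho(Q)$.
\end{cor}
\begin{proof}
The closure of $P$ is the intersection of the sets $\supp(c)$ with $c\notin P$, and this family is closed under finite intersections. The same holds for $Q$. By quasicompactness there are $c\notin P$ and $d\notin Q$ with disjoint supports, so that $c\otimes d=0$. Write $1=a+b$, where $a$ kills $c$ and $b$ kills $d$. Since $c_P\ne0$, the map $a_P$ is not invertible. Thus $a\in\rho(P)$, and likewise $b\in\rho(Q)$.
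\end{proof}

For a quasicompact quasiseparated scheme $Z$, the Balmer spectrum of the perfect complexes is $Z$, and the stalks of $\Dqc(Z)$ are the categories $\D(\mathcal O_{Z,z})$; see \cite{Th,B1}. The theorem thus gives a derived version of \cite[Proposition 4.1]{PS}. Its ``if'' part is already in \cite{GMSVZ}.

\begin{cor}
Let $Z$ be a quasicompact quasiseparated scheme. The two purities agree in $\Dqc(Z)$ if and only if $Z$ is affine.
\end{cor}
\begin{proof}
If $Z=\Spec R$, then $\End(c)_\m=\End(c_\m)$ for every perfect complex $c$. So $P_\m=\{c:c_\m=0\}$, which is prime. Conversely, apply condition (4) to a finite affine open cover $U(c_1),\dots,U(c_n)$. The locus where $a_i$ is invertible lies in $U(c_i)$, so it is affine. As the $a_i$ generate the unit ideal, $Z$ is affine by \cite[Exercise II.2.17]{H}.
\end{proof}

\section{Example: The plane without its closed points}\label{section-plane}

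Let $k$ be an infinite field, $A=k[s,t]$ and $K=k(s,t)$. Let $V\subseteq\Spec A$ be the set of primes of height at most one. In this section $\T=\D(A)(V)$, the quotient of $\D(A)$ by the localizing subcategory generated by the modules of finite length. This category is generated by its unit, and its Balmer spectrum $V$ is a noetherian space of dimension one.

\begin{thm}\label{plane}
For every non-empty open set $U\subseteq V$ we have $\GZg(\T(U))\ne\Zg(\T(U))$.
\end{thm}
\begin{proof}
The set $U$ is obtained from $V$ by removing finitely many primes of height one. So $U=\{\p\in V:g\notin\p\}$ for some non-zero $g\in A$. Let $R$ be the endomorphism ring of the unit of $\T(U)$. For $\p\in U$, the localizations $\T(U)\to\D(A_\p)\to\D(K)$ give ring homomorphisms $R\to A_\p\subseteq K$, and the composite $\varphi\colon R\to K$ does not depend on $\p$. Since $A[g^{-1}]$ is a unique factorization domain,
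\[ \varphi(R)\subseteq\bigcap_{\p\in U}A_\p=A[g^{-1}]. \]

Choose $z=(\alpha,\beta)\in k^2$ with $g(z)\ne0$, and put $\ell_1=s-\alpha$ and $\ell_2=t-\beta$. Neither $\ell_i$ divides $g$, so both primes $(\ell_i)$ belong to $U$. Let $c_i$ be the image in $\T(U)$ of the perfect complex $A/(\ell_i)$. The derived tensor product of $A/(\ell_1)$ and $A/(\ell_2)$ is the residue field at $z$, so $c_1\otimes c_2=0$.

If the two spectra were equal, Theorem \ref{criterion} would give $a_1,a_2\in R$ with $a_1+a_2=1$ and $a_i$ killing $c_i$. Passing to the stalk at $(\ell_i)$, we see that $\varphi(a_i)$ annihilates the residue field of $A_{(\ell_i)}$. Hence $\ell_i$ divides $\varphi(a_i)$ in $A[g^{-1}]$. Evaluating $\varphi(a_1)+\varphi(a_2)=1$ at $z$ now gives $0=1$, a contradiction.
\end{proof}

\begin{remark}\label{small}
No counterexample has a finite or zero-dimensional Balmer spectrum. If $S$ is finite, then each point $P$ has a smallest open neighbourhood $U$, and all objects of $\T(U)=\T_P$ are separated. If $S$ has dimension zero, then it is profinite, so each open cover is refined by a finite partition into open and closed sets $U_i$. The Mayer--Vietoris triangles of \cite{BF} give $X\cong\bigoplus_iX_{U_i}$, and every object is separated by Proposition \ref{separated}(3).
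\end{remark}

\section{Example: Rational equivariant spectra}\label{section-equivariant}

In this section $G$ is a compact Lie group and $\T$ is the homotopy category of rational genuine $G$-spectra. For a closed subgroup $H$, geometric fixed points give a coproduct-preserving tensor triangulated functor $\Phi^H\colon\T\to\D(\Q)$. Let $P_H$ be its kernel on $\Tc$.

Greenlees \cite{Gr} proved that every prime of $\Tc$ is of the form $P_H$, and that $P_L\subseteq P_H$ if and only if $L$ is conjugate to a normal subgroup of $H$ whose quotient is a torus. In particular, finite subgroups give closed points of $S$, and those of different orders give different points.

\begin{thm}\label{equivariant}
The space $S$ is covered by quasicompact open sets $U$ satisfying $\GZg(\T(U))=\Zg(\T(U))$ if and only if $G$ is finite.
\end{thm}
\begin{proof}
If $G$ is finite, then so is $S$, and Remark \ref{small} applies. Otherwise $G$ has a non-trivial maximal torus $\TT$. We show that the equality fails on every quasicompact open set $U=U(c)$ containing $P_\TT$.

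We have $\Phi^\TT c=0$. The kernel of $\Phi^\TT$ on rational $\TT$-spectra is the localizing subcategory generated by the orbits $\TT/H_+$, where $H$ is a proper closed subgroup. The restriction of $c$ to $\TT$ is compact, so it lies in the thick subcategory generated by finitely many of these, say those of $H_1,\dots,H_r$. If a closed subgroup $F\subseteq\TT$ is contained in none of the $H_j$, then it has no fixed points on any $\TT/H_j$. In that case $\Phi^Fc=0$, that is, $P_F\in U$.

Let $F_n\subseteq\TT$ be the subgroup of elements of order dividing $n!$. These finite groups form a strictly increasing chain with dense union, so for large $n$ they lie in none of the $H_j$. Hence $U$ contains two distinct closed points $P_F$ and $P_{F'}$, with $F$ and $F'$ finite subgroups of $\TT$.

Let $R$ be the endomorphism ring of the unit of $\T(U)$, and let $\rho\colon U\to\Spec R$ be the comparison map. If $P_H\in U$, then $\Phi^H$ factors through $\T(U)$ and induces a homomorphism of $\Q$-algebras $R\to\Q$. Its kernel is $\rho(P_H)$, which is therefore a maximal ideal. Now $\TT/F$ is a torus, so $P_F\subseteq P_\TT$ and $\rho(P_\TT)\subseteq\rho(P_F)$. By maximality these two ideals are equal. The same holds for $F'$, so $\rho(P_F)=\rho(P_{F'})$. Corollary \ref{closed-points} shows that $\GZg(\T(U))\ne\Zg(\T(U))$.
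\end{proof}

\section{Purity and smashing ideals}\label{section-smashing}

We return to a general $\T$. Smashing tensor ideals correspond to right idempotents $\one\to f$, the ideal being the kernel of $f\otimes-$ \cite[\S3]{BF}. The essential images $f\otimes\T$ of these functors are exactly the definable subcategories which are also triangulated tensor ideals \cite{K1,W}. Following \cite[Definition 1.6]{GMSVZ}, we call the sets
\[ C(f)=\GZg(\T)\cap(f\otimes\T) \]
\emph{tt-closed}. They include $\emptyset$ and $\GZg(\T)$ and are closed under arbitrary intersections. So they are the closed sets of a topology exactly when the union of any two of them is tt-closed.

Given right idempotents $f_1$ and $f_2$, let $f_{12}$ be the one belonging to the intersection of their smashing ideals. By \cite[Theorem 3.13]{BF} there is a Mayer--Vietoris triangle
\[ f_{12}\xrightarrow{\mu}f_1\oplus f_2\to f_1\otimes f_2\to\Sigma f_{12}, \]
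in which the components of $\mu$ are the localization maps $f_{12}\to f_i\otimes f_{12}\cong f_i$.

\begin{prop}\label{unions}
The set $C(f_1)\cup C(f_2)$ is tt-closed if and only if $\mu$ is a g-pure monomorphism. Hence the tt-closed sets define a topology on $\GZg(\T)$ if and only if $\mu$ is a g-pure monomorphism for all $f_1$ and $f_2$.
\end{prop}
\begin{proof}
Assume that $\mu$ is g-pure. Clearly $C(f_1)\cup C(f_2)\subseteq C(f_{12})$. For $N\in C(f_{12})$, the map
\[ \mu\otimes N\colon N\to(f_1\otimes N)\oplus(f_2\otimes N) \]
is a g-pure monomorphism, by Remark \ref{purity-facts}(3) applied in each stalk. So it splits. As $\End(N)$ is local, $N$ is a direct summand of one of the $f_i\otimes N$. Thus $C(f_1)\cup C(f_2)=C(f_{12})$.

Conversely, let $C(f_1)\cup C(f_2)=C(f)$, and fix a prime $P$. For $j\in\{1,2,12\}$, consider the definable subcategory $\mathcal D_j=(f_j\otimes\T)\cap\T_P$. Its objects are separated, so $\mathcal D_j\cap\Zg(\T)\subseteq C(f_j)$ by Theorem \ref{closed}. Remark \ref{purity-facts}(2) now shows that $f\otimes\T$ contains $\mathcal D_1$ and $\mathcal D_2$. Tensoring the Mayer--Vietoris triangle with an object of $\mathcal D_{12}$, we see that it contains $\mathcal D_{12}$ as well. Therefore every point of $\mathcal D_{12}\cap\Zg(\T)$ lies in $C(f)$, and hence in $\mathcal D_1$ or $\mathcal D_2$.

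By Remark \ref{purity-facts}(2) again, there is a c-pure monomorphism $(f_{12})_P\to N_1\oplus N_2$ with $N_i\in\mathcal D_i$. Its $i$-th component factors through the localization map $(f_{12})_P\to(f_i)_P$. So the whole map factors through $\mu_P$, which is therefore a c-pure monomorphism too.
\end{proof}

To apply this to schemes, we recall Neeman's classification \cite[\S3]{N2}. For a commutative noetherian ring $A$, the right idempotents of $\D(A)$ are the $\one_V$, where $V\subseteq\Spec A$ is closed under generalization. If $f_1$ and $f_2$ correspond to $V_1$ and $V_2$, then $f_{12}$ corresponds to $V_1\cup V_2$. In particular, the frame of smashing ideals of $\D(A)$ is spatial.

\begin{thm}\label{dimension-one}
Let $Z$ be a noetherian scheme. The tt-closed sets define a topology on $\GZg(\Dqc(Z))$ if and only if $\dim Z\le1$.
\end{thm}
\begin{proof}
Let $\dim Z\le1$, and let $A=\mathcal O_{Z,z}$ for some $z\in Z$. For any $f_1$ and $f_2$, the stalk of $\mu$ at $z$ has the form $\one_{V_1\cup V_2}\to\one_{V_1}\oplus\one_{V_2}$, with $V_1,V_2\subseteq\Spec A$ closed under generalization. If some $V_i$ contains the closed point, then $V_i=\Spec A$ and the $i$-th component is invertible. Otherwise $V_1$ and $V_2$ consist of minimal primes. For such a set $V$ we have $\one_V=\prod_{\p\in V}A_\p$, so the map is again a split monomorphism. Thus $\mu$ is g-pure, and Proposition \ref{unions} applies.

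If $\dim Z\ge2$, choose $z$ such that $A=\mathcal O_{Z,z}$ has dimension two. Let $\m$ be its maximal ideal and $a,b$ a system of parameters. The subsets $\Spec A[a^{-1}]$ and $\Spec A[b^{-1}]$ of $Z$ are closed under generalization, so they define right idempotents $f_1$ and $f_2$ of $\Dqc(Z)$. The stalk at $z$ of the second map in their Mayer--Vietoris triangle is
\[ A[a^{-1}]\oplus A[b^{-1}]\to A[(ab)^{-1}]. \]
If $\mu_z$ were a c-pure monomorphism, the long exact cohomology sequence would make this map surjective. But its cokernel is the local cohomology module $H^2_\m(A)$, which is non-zero by Grothendieck's non-vanishing theorem. So $C(f_1)\cup C(f_2)$ is not tt-closed.
\end{proof}

\begin{thebibliography}{GMSVZ}

\bibitem[BS]{BS} S. Balchin and G. Stevenson, \emph{Big categories, big spectra}, arXiv:2109.11934.

\bibitem[B1]{B1} P. Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

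\bibitem[B2]{B2} P. Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem[BF]{BF} P. Balmer and G. Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. London Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem[BKS]{BKS} P. Balmer, H. Krause and G. Stevenson, \emph{The frame of smashing tensor-ideals}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 323--343.

\bibitem[BH]{BH} T. Barthel and D. Heard, \emph{A non-spatial frame of smashing ideals}, arXiv:2609.22371.

\bibitem[GMSVZ]{GMSVZ} J. O. G\'omez, M. Medina-B\'arcenas, G. Stevenson, B. Villarreal and \'A. Zald\'ivar-Corichi, \emph{Geometric purity and the frame of smashing ideals}, arXiv:2601.20744.

\bibitem[Gr]{Gr} J. P. C. Greenlees, \emph{The Balmer spectrum of rational equivariant cohomology theories}, J. Pure Appl. Algebra \textbf{223} (2019), 2845--2871.

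\bibitem[H]{H} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[K1]{K1} H. Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. \textbf{139} (2000), 99--133.

\bibitem[K2]{K2} H. Krause, \emph{Coherent functors in stable homotopy theory}, Fund. Math. \textbf{173} (2002), 33--56.

\bibitem[N1]{N1} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem[N2]{N2} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[P]{P} M. Prest, \emph{Purity, Spectra and Localisation}, Encyclopedia of Mathematics and its Applications 121, Cambridge University Press, 2009.

\bibitem[PS]{PS} M. Prest and A. Sl\'avik, \emph{Purity in categories of sheaves}, Math. Z. \textbf{297} (2021), 429--451; numbering as in arXiv:1809.08981.

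\bibitem[Th]{Th} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem[W]{W} R. Wagstaffe, \emph{Definability in monoidal additive and tensor triangulated categories}, Ph.D. thesis, University of Manchester, 2021.

\end{thebibliography}

\end{document}
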